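\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
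\newcommand{\VV}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\com}{com}

\begin{document}

\title[Asymptotic expansion of the $\Phi^4_2$- and $\Phi^4_3$-measures]
{Low temperature expansion for the Euclidean $\Phi^4_2$- and $\Phi^4_3$-measures, uniformly in the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the double-well $\Phi^4_d$-measure, $d=2,3$, to all orders in the temperature $\eps$. The estimates do not depend on the size of the torus and hold in infinite volume. For analytic observables the error after $k$ terms is at most $C^kk!\,\eps^k$, which is optimal up to the value of $C$. This extends the expansion of Gess, Seong, and Tsatsoulis (2024), which concerns a fixed order and a fixed two-dimensional torus. We also expand the field itself and, in three dimensions, the two symmetry-broken phases and their magnetization.
\end{abstract}

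\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic expansions of the $\Phi^4_d$-measure}

Let $d\in\{2,3\}$ and $\T^d_L=(\R/L\Z)^d$. The double-well $\Phi^4_d$-measure at temperature $\eps>0$ is a renormalization of the formal expression
\begin{equation*}
\rho_{\eps,L}(d\phi)\propto \exp\Big\{-\frac1\eps\int_{\T^d_L}\Big(\frac12|\nabla\phi|^2+\frac14(\phi^2-1)^2\Big)dx\Big\}\prod_xd\phi(x).
\end{equation*}
For $d=2$ and fixed $L$, Gess, Seong, and Tsatsoulis \cite{GST} proved that the unnormalized integral of a $C^{k+1}$ observable of polynomial growth equals a polynomial in $\sqrt\eps$ up to an error $O(\eps^{(k+1)/2})$. They use Laplace's method, in the tradition of Ellis and Rosen \cite{ER}, and do not track the dependence of this error on $k$ and $L$. Their argument relies on the density of $\rho_{\eps,L}$ with respect to the Gaussian free field, which does not exist when $d=3$.

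We improve this theorem in three directions at once. We cover $d=3$. Our bounds are uniform in $L$, so they pass to infinite volume. Finally, we determine how the error depends on the order.

\subsection{Main results}

We define the measure through its Langevin dynamics. Periodic distributions are regarded as distributions on $\R^d$. Let $\xi$ be space-time white noise on $\R\times\T^d_L$, where $L\in[1,\infty]$ and $\T^d_\infty=\R^d$. Let $\Pj_N$ be the smooth frequency cutoff of Subsection \ref{SUB:spaces}, and set
\[
\LL=\partial_t+2-\Delta,\qquad \I f(t)=\int_0^\infty e^{-h(2-\Delta)}f(t-h)\,dh .
\]
With $H_i(\,\cdot\,;c)$ the Hermite polynomials of variance $c$, put
\[
Z_{1,N}=\sqrt2\,\I\Pj_N\xi,\qquad c_N=\E Z_{1,N}^2,\qquad Z_{i,N}=H_i(Z_{1,N};c_N).
\]
Let $c_N'=\E[Z_{2,N}\,\I Z_{2,N}]$ if $d=3$, and $c_N'=0$ if $d=2$. Consider
\begin{equation}\label{SQE}
\partial_tu=\Delta u+u-u^3+\big\{(3c_N+\fa)\eps+(\fb-9c_N')\eps^2\big\}u+\sqrt{2\eps}\,\Pj_N\xi .
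\end{equation}
The real parameters $\fa,\fb$ account for the choice of renormalization convention. They range over a fixed bounded set, on which our constants may depend.

The following facts are known. See \cite{DPD,TW,RZZ,Simon} for $d=2$. For $d=3$, see \cite{Hai,CC,MW,HMatt,HS} for the dynamics, and \cite{HMat,ZZa,ZZb,GH} and \cite[Section 6]{CGW} for reversibility and the lattice approximation.

\begin{proposition}\label{PROP:known}
Let $L<\infty$ and $\eps>0$.

\textup{(i)} As $N\to\infty$, the solutions of \eqref{SQE} converge in probability to a Markov process on $\mathcal C^{\alpha}(\T^d_L)$, for $\alpha<1-\frac d2$ close to $1-\frac d2$. This process has a unique invariant probability measure $\rho_{\eps,L}$, which is reversible.

\textup{(ii)} For suitable $m_\delta\in\R$, $\rho_{\eps,L}$ is the weak limit along $\delta=2^{-k}L\to0$ of the nearest-neighbour measures on $(\delta\Z/L\Z)^d$ with densities proportional to
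$\exp\{-\eps^{-1}\delta^d\sum_x(\frac12|\nabla^\delta\phi|^2+\frac14\phi^4+m_\delta\phi^2)\}$.
\end{proposition}

Fix $\eta>0$, and let $\B$ be the completion of $C_c^\infty(\R^d)$ under the norm
\[
\|\phi\|_\B=\sup_{j\ge0}2^{j(1-\frac d2-\eta)}\big\|(1+|x|)^{-\eta}\pi_j\phi\big\|_{L^\infty},
\]
where the $\pi_j$ are Littlewood--Paley projectors. Let $\B_L$ be the subspace of $L$-periodic elements, and $\B_\infty=\B$. For $L<\infty$ the norm of $\B_L$ is equivalent to that of $\mathcal C^{1-d/2-\eta}(\T^d_L)$. We will see that for small $\eps$ the measures $\rho_{\eps,L}$, $L\ge1$, are tight in $\B$. We write $\rho_{\eps,\infty}$ for \emph{any} weak limit point as $L\to\infty$.

The coefficients come from solving \eqref{SQE} in formal powers of $\sqrt\eps$ around the minimizer $1$. Set $u_{j,N}=0$ for $j<0$, $u_{0,N}=1$, $u_{1,N}=Z_{1,N}$, and, for $j\ge2$,
\begin{equation}\label{rec}
\begin{split}
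u_{j,N}=\I\Big[&-3\sum_{i+k=j}u_{i,N}u_{k,N}-\sum_{i+k+l=j}u_{i,N}u_{k,N}u_{l,N}\\
&+(3c_N+\fa)u_{j-2,N}+(\fb-9c_N')u_{j-4,N}\Big],
\end{split}
\end{equation}
with $i,k,l\ge1$ in the sums. By Lemma \ref{LEM:coef}, $u_{j,N}(0)$ has a limit $v_j$ in every $L^p(\Omega;\B_L)$. For example, $v_1$ is the Gaussian field with covariance $(2-\Delta)^{-1}$, and $\E v_2=\fa/2$. For $F\in C^n(\B_L)$, $m\ge0$, and $2j\le n$, define
\begin{align}
\|F\|_{n,m}&=\max_{0\le i\le n}\ \sup_{\phi\in\B_L}\frac{\|D^iF(\phi)\|}{i!\,(1+\|\phi\|_\B)^m},\notag\\
a_j^\pm&=\frac1{(2j)!}\,\E\bigg[\frac{d^{2j}}{dz^{2j}}\Big|_{z=0}F\Big(\pm\Big(1+\sum_{i=1}^{2j}z^iv_i\Big)\Big)\bigg],
\qquad a_j=\frac{a_j^++a_j^-}2 .\label{aj}
\end{align}

\begin{theorem}[Asymptotic expansion]\label{THM:1}
Let $d\in\{2,3\}$, $\eta>0$, and $m\ge0$. There exist $C,\eps_0>0$ such that
\begin{equation}\label{main}
\bigg|\int F\,d\rho_{\eps,L}-\sum_{0\le j<n/2}a_j\eps^j\bigg|\le\|F\|_{n,m}\,(Cn\eps)^{n/2}
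\end{equation}
for all $L\in[1,\infty]$, $0<\eps\le\eps_0$, $n\ge1$, and $F\in C^n(\B_L)$ with $\|F\|_{n,m}<\infty$. The factor $(Cn)^{n/2}$ cannot be replaced by $(o(n))^{n/2}$, even for fixed $L$.
\end{theorem}

Suppose that $\|F\|_{n,m}\le M^n$ for all $n\ge1$, as is the case for continuous polynomials. Then the error after $k$ terms is at most $C^kk!\,\eps^k$, where $C$ now depends on $M$. Stopping at $k\approx c/\eps$ leaves an error $O(e^{-c'/\eps})$. For some such $F$ the series diverges factorially; see Subsection \ref{SUB:pf1}.

Theorem \ref{THM:1} is a consequence of an expansion of the field itself.

\begin{theorem}[Expansion of the field]\label{THM:2}
Let $d\in\{2,3\}$ and $\eta>0$. There exist $C,c,\eps_0>0$ with the following property. For $L\in[1,\infty]$ and $0<\eps\le\eps_0$, one can realize on one probability space a field $\phi$ with law $\rho_{\eps,L}$, a uniform sign $\sigma$, and a copy of $(v_j)_{j\ge1}$ independent of $\sigma$, such that
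\begin{equation}\label{strong}
\bigg\|\sigma\phi-1-\sum_{j=1}^{n-1}\eps^{j/2}v_j\bigg\|_{L^p(\Omega;\B)}\le(Cnp\,\eps)^{n/2}
\end{equation}
for all $n\ge1$ and $1\le p\le c/\eps$. Moreover, $\|v_j\|_{L^p(\Omega;\B)}\le(Cjp)^{j/2}$ for all $j,p\ge1$.
\end{theorem}

The case $n=1$ is a law of large numbers and the case $n=2$ is a central limit theorem: $\|\phi-\sigma\|_{L^p}=O(\sqrt\eps)$ and $\|\eps^{-1/2}(\phi-\sigma)-\sigma v_1\|_{L^p}=O(\sqrt\eps)$, uniformly in $L$.

In three dimensions the two phases can be expanded separately. Let $\rho^\pm_{\eps,L}$ be $\rho_{\eps,L}$ conditioned on $\pm\int_{\T^3_L}\phi>0$. Let $\rho^\pm_{\eps,\infty}$ be any limit point of these translation-invariant measures.

\begin{theorem}[Symmetry-broken phases]\label{THM:3}
Let $d=3$. Then \eqref{main} also holds with $(\rho^\pm_{\eps,L},a_j^\pm)$ in place of $(\rho_{\eps,L},a_j)$, for all $L\in[1,\infty]$. In particular, the magnetization of $\rho^+_{\eps,\infty}$ equals
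\[
1+\sum_{j=1}^{k-1}\eps^j\,\E v_{2j}+O\big((Ck\eps)^k\big),
\]
uniformly in $k\ge1$ and $\eps\le\eps_0$.
\end{theorem}

The theorem in \cite{GST} is stated for unnormalized integrals, so we also treat the partition function in two dimensions. Let $\mu$ be the Gaussian measure on $\T^2_L$ with covariance $(1-\Delta)^{-1}$. With Wick powers taken with respect to $\mu$, set
\begin{equation}\label{Zeps}
\ZZ_{\eps,L}=\int\exp\Big\{-\int_{\T^2_L}\Big(\frac\eps4:\!\phi^4\!:-:\!\phi^2\!:+\frac1{4\eps}\Big)dx\Big\}\mu(d\phi).
\end{equation}
Under the corresponding probability measure, $\sqrt\eps\,\phi$ has law $\rho_{\eps,L}$ with $\fb=0$ and
\[
\fa=3L^{-2}\sum_{k\in(2\pi/L)\Z^2}(1+|k|^2)^{-1}(2+|k|^2)^{-1},
\]
which is bounded for $L\ge1$. The integral expanded in \cite{GST} is $\ZZ_{\eps,L}\int F\,d\rho_{\eps,L}$ with $L=2\pi$, after the change $\eps\mapsto4\pi^2\eps$ due to their normalization of the Lebesgue measure.

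\begin{theorem}[Partition function]\label{THM:4}
Let $d=2$. There exist $C,\eps_0>0$ such that, for every $L\in[1,\infty)$, there are $\ZZ_{0,L}\in(0,\infty)$ and $f_j\in\R$ with
\[
\bigg|\frac1{L^2}\log\frac{\ZZ_{\eps,L}}{\ZZ_{0,L}}-\sum_{j=1}^{n-1}f_j\eps^j\bigg|\le(Cn\eps)^n\qquad\text{for all }n\ge1,\ 0<\eps\le\eps_0 .
\]
\end{theorem}

\begin{remark}
We do not prove Borel summability, which has been argued non-rigorously for $d=2$, $L=\infty$ in \cite{SSV}. Nor do we prove that $\rho^\pm_{\eps,\infty}$ are extremal or have a mass gap. Vector-valued fields are not covered.
\end{remark}

\subsection{Structure of the proof}

We work with the stationary solution $u$ of \eqref{SQE} instead of a density. Random fields are measured in Besov spaces of functions with values in $L^q(\Omega)$. These norms do not see the volume, and they depend on $q$ and $\eps$ only through the small parameter $\theta=\sqrt{q\eps}$.

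The first task is to show that $u$ is close to $\pm1$. The infrared bound says that $u$ is nearly constant in space, and reversibility says that it is nearly constant in time. Both are Gaussian estimates of size $\theta$. Interpolating them with Schauder estimates controls the renormalized nonlinearity. The equation then forces a local average $X$ of $u$ to satisfy $X^3\approx X$. The root $0$ is unstable: near it the noise would be amplified exponentially, which is incompatible with $X$ being nearly constant in time. This excludes $0$ up to probability $e^{-c/\eps}$, with no large deviation principle or contour estimate.

It follows that the sign of $X$ is constant over space-time distances of order $e^{c/\eps}$. We let $\sigma$ be its value in the remote past, so that $\sigma$ is independent of the recent noise. The weight $(1+|t|+|x|)^{-1/q}$ absorbs the distant sign changes, and it is compatible with H\"older's inequality.

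Around $\sigma$, the paracontrolled equation is a polynomial fixed point problem with no linear term in the unknown. A majorant series then bounds the $n$-th remainder by $(C\theta)^n$ in $L^{q/n}$. The choice $q=np$ gives \eqref{strong}.

\subsection{Motivation and comments on the literature}

\subsubsection{Low temperature}
For $d=2$, Glimm, Jaffe, and Spencer \cite{GJS} constructed the infinite-volume phases by a cluster expansion about mean field theory. They obtained a mass gap and asymptotic expansions of the Schwinger functions. Thus the existence of an infinite-volume expansion for $d=2$ and polynomial observables is due to them.

For $d=3$, the phase transition is due to Fr\"ohlich, Simon, and Spencer \cite{FSS}. Chandra, Gunaratnam, and Weber \cite{CGW} proved contour bounds, with a cost $e^{-c/\sqrt\eps}$ per block in our normalization. Large deviation principles on a fixed torus were obtained by Barashkov \cite{Bar} and by Klose and Mayorcas \cite{KM}. We know of no earlier low temperature expansion to all orders for the double-well $\Phi^4_3$-measure, even on a fixed torus.

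\subsubsection{Weak coupling}
For a single well, perturbation theory is Borel summable by Eckmann, Magnen, and S\'en\'eor \cite{EMS} for $d=2$ and by Magnen and S\'en\'eor \cite{MS} for $d=3$. Stochastic quantization was used in that regime to prove asymptoticity for $d=2$ \cite{SZZ} and infinite-volume ergodicity for $d=3$ \cite{DHYZ}. No phase has to be selected there.

\subsubsection{Sources of the method}
Infrared bounds were used as the a priori input for low temperature expansions of lattice spin systems by Bricmont, Fontaine, Lebowitz, Lieb, and Spencer \cite{BFLLS} and by Giuliani and Ott \cite{GO}. Our estimate on time increments is the forward-backward martingale argument of Lyons and Zheng \cite{LZ}, in the discrete form of \cite{NPSS}. The paracontrolled system is that of Catellier and Chouk \cite{CC} and of Mourrat and Weber \cite{MW}. Friz and Klose \cite{FK} expanded the solution map of a singular SPDE in the noise intensity to obtain Laplace asymptotics on a finite time interval.

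\subsection{Organization of the paper}
Section \ref{SEC:2} contains the norms, the stochastic estimates, and the equation for the stationary solution. Section \ref{SEC:3} proves concentration around $\pm1$. Section \ref{SEC:4} derives the expansion and proves the four theorems.

\section{Notations and basic lemmas}\label{SEC:2}

Unless stated otherwise, the constants $C,c$ and those implicit in $\les$ do not depend on $L$, $\eps$, $N$, the integrability exponents, or the order of the expansion. We fix
\[
z=\sqrt\eps,\qquad \kappa=\min\big(\tfrac\eta4,\tfrac1{200}\big),\qquad s=\tfrac12+2\kappa .
\]

\subsection{Function spaces}\label{SUB:spaces}

Let $\varphi_0:\R^d\to[0,1]$ be smooth and radially nonincreasing, equal to $1$ for $|k|\le\frac54$ and to $0$ for $|k|\ge\frac85$. For $j\ge1$ let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$. The operators $\pi_j$ and $\Pj_N$ have symbols $\varphi_j$ and $\varphi_0(\cdot/N)$. We write $fg=f\prec g+f\circ g+f\succ g$, where $f\prec g=g\succ f=\sum_{i\le j-2}\pi_if\,\pi_jg$. Set
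\[
\com_1(f,g,h)=(f\prec g)\circ h-f(g\circ h),\qquad \com_2(f,g)=\I(f\prec g)-f\prec\I g .
\]

Let $\omega(t,x)=1+|t|+|x|$. For a random field $f$ on $\R\times\R^d$, $p\ge1$, and $\nu\in[0,3]$, define
\begin{gather*}
|f|_{p,\nu}=\sup_{t,x}\omega(t,x)^{-\nu}\|f(t,x)\|_{L^p(\Omega)},\qquad
\|f\|_{\alpha,p,\nu}=\sup_{j\ge0}2^{j\alpha}|\pi_jf|_{p,\nu},\\
\VV{f}_{\alpha,p,\nu}=\|f\|_{\alpha,p,\nu}+\sup_{0<h\le1}h^{-\alpha/2}|f(\cdot+h,\cdot)-f|_{p,\nu}\qquad(0<\alpha<2).
\end{gather*}
We omit $\nu$ when $\nu=0$, and we use a star when $\nu=1/p$. Thus $|f|_p^*=|f|_{p,1/p}\le|f|_p$. Both the unweighted and the starred norms are nondecreasing in $p$.

\begin{lemma}\label{LEM:besov}
The following estimates hold, where $p,\nu$ are suppressed. In each product, $1/p$ and $\nu$ on the left are the sums of the corresponding quantities on the right. The constants depend only on the regularity exponents.

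\textup{(i)} $\|f\|_0\les|f|\les\|f\|_\alpha$ for $\alpha>0$.

\textup{(ii)} $\|f\prec g\|_\beta\les|f|\,\|g\|_\beta$. Also, $\|f\prec g\|_{\alpha+\beta}\les\|f\|_\alpha\|g\|_\beta$ if $\alpha<0$, and $\|f\circ g\|_{\alpha+\beta}\les\|f\|_\alpha\|g\|_\beta$ if $\alpha+\beta>0$.

\textup{(iii)} $\|\com_1(f,g,h)\|_{\alpha+\beta+\gamma}\les\|f\|_\alpha\|g\|_\beta\|h\|_\gamma$ if $0<\alpha<1$ and $\beta+\gamma<0<\alpha+\beta+\gamma$.

\textup{(iv)} $\VV{\I g}_{\beta+2}\les\|g\|_\beta$ and $\|\com_2(f,g)\|_{\alpha+\beta+2}\les\VV f_\alpha\|g\|_\beta$ if $-2<\beta<0<\alpha<1$.
\end{lemma}

\begin{proof}
Parts (i)--(iii) are the usual estimates, see \cite[Lemmas 2.1 and 2.4]{GIP}, for $L^p(\Omega)$-valued functions. Their proofs involve only Fourier supports, pointwise products, and convolutions with rescaled Schwartz kernels. For products we use H\"older's inequality on $\Omega$. For convolutions we use Minkowski's inequality and $\omega(t,x)\le\omega(t',x')\omega(t-t',x-x')$. Neither step introduces a dependence on $p$ or $L$.

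On frequencies of size $2^j$, the operator $\I$ is convolution with a kernel $K_j$ such that
\[
\int|K_j|\,(|t|^{1/2}+|x|)^\alpha\,\omega^3\,dt\,dx\les2^{-j(2+\alpha)},\qquad 0\le\alpha<1 .
\]
Hence $|\pi_j\I g|\les2^{-j(\beta+2)}\|g\|_\beta$. Since $\partial_t\I g=(\Delta-2)\I g+g$, a time increment of length $h$ gains the factor $\min(1,4^jh)$. Summing over $j$ gives the first bound in (iv).

For the second, let $f_j=\sum_{i\le j-2}\pi_if$. The $j$-th term of $\com_2(f,g)$ has frequencies of size $2^j$ and equals
\[
\int K_j(h,y)\big[f_j(t-h,x-y)-f_j(t,x)\big]\pi_jg(t-h,x-y)\,dh\,dy .
\]
Up to weights, the bracket is bounded in $L^p$ by $(|h|^{1/2}+|y|)^\alpha\VV f_\alpha$. The claim follows.
\end{proof}

We also use the interpolation inequalities for these norms, which follow from H\"older's inequality on $\Omega$. The next lemma converts our norms into pathwise ones.

\begin{lemma}\label{LEM:embed}
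For $p\ge p_0:=1+4(d+2)/\eta$ we have $\|f(0)\|_{L^p(\Omega;\B)}\les\|f\|^*_{1-d/2-\kappa,p}$.
\end{lemma}

\begin{proof}
By the weighted Bernstein inequality and Fubini's theorem,
\[
\big\|\,\|(1+|x|)^{-\eta}\pi_jf(0)\|_{L^\infty_x}\big\|_{L^p(\Omega)}\les2^{jd/p}\,|\pi_jf|^*_p\Big(\int(1+|x|)^{1-\eta p}dx\Big)^{1/p}.
\]
The integral is bounded, and we can sum over $j$ because $\kappa+d/p\le\eta/2$.
\end{proof}

\subsection{Tools from stochastic analysis}

Define
\begin{gather*}
Y_N=\I Z_{3,N},\qquad Z_{31,N}=Y_N\circ Z_{1,N},\\
Z_{22,N}=\I Z_{2,N}\circ Z_{2,N}-c_N',\qquad Z_{32,N}=Y_N\circ Z_{2,N}-3c_N'Z_{1,N}.
\end{gather*}
We attach a degree $n_\tau$ and a regularity $\alpha_\tau$ to each of the following \emph{diagrams}.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$\tau$&$Z_1$&$Z_2$&$Y$&$Z_{31}$&$Z_{22}$&$Z_{32}$\\
\midrule
$n_\tau$&$1$&$2$&$3$&$4$&$4$&$5$\\
$\alpha_\tau$&$1-\frac d2-\kappa$&$-1-\kappa$&$\frac12-\kappa$&$-\kappa$&$-\kappa$&$-\frac12-\kappa$\\
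\bottomrule
\end{tabular}
\end{center}
When $d=2$, we add $Z_3$ and $Z_4$, and give each $Z_i$ degree $i$ and regularity $-\kappa$. We write $\|\tau\|_p$ for $\|\tau\|_{\alpha_\tau,p}$, except that $\|Y\|_p=\VV Y_{\alpha_Y,p}$. The starred norms $\|\tau\|_p^*$ are defined in the same way.

The construction of these objects is standard \cite{CC,MWX}. We recall the computation because we need a rate that is uniform in $L$.

\begin{lemma}\label{LEM:trees}
There is $\gamma\in(0,1)$ such that, for $L\in[1,\infty]$, each $\tau_N$ has a limit $\tau$ and
\begin{gather}
\|\tau_N\|_p+N^\gamma\|\tau-\tau_N\|_p\les p^{n_\tau/2},\label{tree}\\
|\pi_j(Y(\cdot+h)-Y)|_p\les p^{3/2}\,2^{-j(1/2-\kappa)}\min(1,4^jh)^{3/4}.\label{Ytime}
\end{gather}
\end{lemma}

\begin{proof}
By Gaussian hypercontractivity \cite[Theorem I.22]{Simon}, we may take $p=2$. Write $\jb k^2=2+|k|^2$. Let $\int_k$ stand for $L^{-d}\sum_{k\in(2\pi/L)\Z^d}$, or for $(2\pi)^{-d}\int dk$ if $L=\infty$. The $k$-th mode of $Z_1$ has time covariance $\jb k^{-2}e^{-|t-t'|\jb k^2}$. Let $S_\tau(k)$ be the spectral density of $\tau$ at a fixed time. Then $S_\tau\les\jb k^{-d-2\alpha}$ implies $\|\tau\|_{\alpha,2}\les1$. Comparing sums with integrals gives, uniformly in $L\ge1$,
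\[
\int_l\jb l^{-\alpha}\jb{k-l}^{-\beta}\les\jb k^{d-\alpha-\beta}\qquad\text{if }\alpha,\beta<d<\alpha+\beta .
\]
The condition $\alpha,\beta<d$ is not needed when the sum is restricted to $\jb l\sim\jb{k-l}$.

We first ignore the cutoff. Let $\delta>0$ be small compared with $\kappa$. If $d=2$, then $S_{Z_i}\les\jb k^{-2+\delta}$, and everything else follows from Lemma \ref{LEM:besov} and its proof. So let $d=3$. Then $S_{Z_1}=\jb k^{-2}$, $S_{Z_2}\les\jb k^{-1}$, and $S_{\I Z_2}\les\jb k^{-5}$. Put $\Sigma=\sum_{i=1}^3\jb{k_i}^2\ge\prod_i\jb{k_i}^{2/3}$. Then
\[
S_Y(k)\les\jb k^{-2}\int_{k_1+k_2+k_3=k}\Sigma^{-1}\prod_i\jb{k_i}^{-2}\les\jb k^{-4}.
\]
Next, $\iint_{[0,h]^2}e^{-|t-t'|\Sigma}\les h^{3/2}\Sigma^{-1/2}$. So the Duhamel integral of $Z_3$ over an interval of length $h$ has spectral density $\les h^{3/2}\jb k^{-1}$. This gives \eqref{Ytime}, and hence the time regularity in $\|Y\|_2$.

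Let $\Upsilon(k,k')=\sum_{|i-j|\le1}\varphi_i(k)\varphi_j(k')$. We expand the three resonant products by Wick's theorem, according to the number of contractions between their two factors.

\emph{No contraction.} The restricted convolution bound gives the densities $\jb k^{-3}$, $\jb k^{-3}$, and $\jb k^{-2}$ for $Z_{31}$, $Z_{22}$, and $Z_{32}$.

\emph{One contraction.} Let $k'$ be the total momentum of the free legs of the first factor, $k$ the overall momentum, and $l$ the contracted one. Minkowski's inequality in the time integral produces the factor
\[
\int_l\frac{\Upsilon(k'+l,k-k'-l)}{(\jb{k'+l}^2+\jb l^2)\jb l^2}\les\frac1{\jb k+\jb{k'}},
\]
since $\jb k\les\jb{k'+l}$ on the support of $\Upsilon$. The three densities are therefore bounded by constant multiples of
\[
\jb k^{-2}S_{Z_2}(k)\les\jb k^{-3},\qquad
\int_{k'}\frac{S_{Z_1}(k')S_{Z_1}(k-k')}{\jb k^2}\les\jb k^{-3},\qquad
\int_{k'}\frac{S_{Z_2}(k')S_{Z_1}(k-k')}{\jb k\jb{k'}}\les\jb k^{-2}.
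\]

\emph{Two contractions.} In $Z_{22}$ this term is cancelled exactly by $c_N'$, as $\Upsilon(l,-l)=1$. In $Z_{32}$, put $l=l_1+l_2$ and $\Lambda_k=\jb{k+l}^2+\jb{l_1}^2+\jb{l_2}^2$. Together with the counterterm, the $k$-th mode is
\[
6\int_{l_1,l_2}\frac1{\jb{l_1}^2\jb{l_2}^2}\int_0^\infty\Big[\Upsilon(k+l,-l)e^{-h\Lambda_k}\widehat Z_1(t-h,k)-e^{-h\Lambda_0}\widehat Z_1(t,k)\Big]dh .
\]
We replace, in turn, $\Upsilon$ by $1$, then $t-h$ by $t$, and then $\Lambda_k$ by $\Lambda_0$. We have $\Upsilon(k+l,-l)=1$ when $\jb l\ge C\jb k$. The time increment of $\widehat Z_1$ has size $\les\jb k^{-1}\min(1,\sqrt h\jb k)$. Finally, $|\Lambda_k^{-1}-\Lambda_0^{-1}|\les\jb l^{-2}\min(1,\jb k/\jb l)$. So each replacement changes the inner integral by $\les\jb k^{-1}\jb l^{-2}(\jb k/\jb l)^\delta$. The remaining sum over $l_1,l_2$ converges, and the density is $\les\jb k^{-2+2\delta}$.

The cutoff multiplies each kernel by factors $\varphi_0(\cdot/N)$ of the free and contracted momenta $k_i$, with the same factors in the counterterms. The difference between two cutoffs $N'\ge N$ is therefore bounded by $CN^{-\gamma}\prod_i\jb{k_i}^\gamma$. For $\gamma\ll\delta$, all sums above still converge, with a loss $O(\gamma)$ in the exponents. This proves \eqref{tree}.
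\end{proof}

\subsection{The stationary solution}

Let $L<\infty$. Let $u(t)$, $t\in\R$, be the stationary solution given by Proposition \ref{PROP:known}. The noise after time $t$ is independent of the $\sigma$-algebra $\mathcal F_t$ generated by $(u,\xi)$ up to time $t$. The law of $(u,\xi)$ is invariant under space-time translations and under a global change of sign. Define
\[
\chi=u-zZ_1,\qquad \psi=\chi+z^3Y,\qquad \psi^\sharp=\psi+3z^2\,\I(\chi\prec Z_2).
\]
The products $Z_1Y$ and $Z_1Y^2$ are interpreted as
\begin{align*}
W_1&=Z_1\prec Y+Z_1\succ Y+Z_{31},\\
W_2&=Z_1\prec Y^2+Z_1\succ Y^2+(Y\circ Y)\circ Z_1+2\com_1(Y,Y,Z_1)+2YZ_{31}.
\end{align*}
Both have regularity $-\frac12-\kappa$, by Lemma \ref{LEM:besov}.

\begin{proposition}[\cite{CC,MW}; \cite{DPD,TW} for $d=2$]\label{PROP:system}
The norms $\VV\psi_{s,p}$ and $\VV{\psi^\sharp}_{2-s,p}$ are finite for every $p<\infty$, and
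\begin{equation}\label{system}
\psi=\psi^\sharp-3z^2\,\I(\chi\prec Z_2),\qquad
\psi^\sharp=\I\big(3\psi-\psi^3+3zZ_1(1-\psi^2)+\EE\big),
\end{equation}
where
\begin{align*}
\EE={}&-3z^3Y+(\fa z^2+\fb z^4)(zZ_1+\chi)+\psi^3-\chi^3+6z^4W_1\psi-3z^7W_2\\
&-3z^2\Big\{\chi\succ Z_2+\big(\psi^\sharp-3z^2\com_2(\chi,Z_2)\big)\circ Z_2\\
&\qquad\qquad-3z^2\com_1(\chi,\I Z_2,Z_2)-3z^2\chi Z_{22}-z^3Z_{32}\Big\}.
\end{align*}
\end{proposition}

This is the system of \cite[Subsections 1.1--1.2]{MW}, written with stationary massive diagrams. For finite $N$ it is an algebraic rewriting of \eqref{SQE}. Indeed, \eqref{SQE} reads
\[
\LL\psi=(3+\fa z^2+\fb z^4)u-\chi^3-3zZ_1\chi^2-3z^2(\chi Z_2+3z^2c_N'u).
\]
One inserts $\chi=\psi-z^3Y$ into $Z_1\chi^2$ and $\chi\circ Z_2$. One then inserts $\psi=\psi^\sharp-3z^2\com_2(\chi,Z_2)-3z^2\chi\prec\I Z_2$ into $\psi\circ Z_2$.

As for the moments, \cite[Theorem 1.1]{MW} bounds all moments of $\|u(t)\|_{\mathcal C^{-1/2-\kappa}(\T^3_L)}$. In the local theory, the existence time and the norms of the solution depend polynomially on the size of the data. Hence the right-hand sides of the system have all moments. Stationarity then allows the initial time to be sent to $-\infty$, and Lemma \ref{LEM:besov}(iv) gives the stated norms. We use only their \emph{finiteness}, with no uniformity in $L$ or $\eps$.

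Each term of $\EE$ carries at least two powers of $z$. By Lemma \ref{LEM:besov}, each is bounded in regularity $-s$ by norms of diagrams times one of
\begin{equation}\label{Elist}
1,\qquad|\psi|^2,\qquad\VV\psi_s,\qquad\|\psi^\sharp\|_{1+2\kappa}.
\end{equation}

\section{Concentration around the minimizers}\label{SEC:3}

In this section $L<\infty$. For $q\ge1$ we write
\[
\theta=\sqrt{q\eps},
\]
and we assume $\theta\le\theta_0$, where $\theta_0\le1$ is decreased finitely many times. An estimate proved for all such $q$ can thus be used with $q$ replaced by any fixed multiple. By \eqref{tree}, $\|z^{n_\tau}\tau\|_q\les\theta^{n_\tau}$.

\subsection{Two Gaussian bounds}

\begin{lemma}\label{LEM:gauss}
There is an absolute constant $C_0$ such that, for every real trigonometric polynomial $g$ on $\T^d_L$,
\begin{align}
\|\jb{g,u(t)}\|_{L^q}&\le C_0\theta\,\|(-\Delta)^{-1/2}g\|_{L^2(\T^d_L)}\qquad\text{if }\textstyle\int g=0,\label{IR}\\
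\|\jb{g,u(t)-u(t')}\|_{L^q}&\le\theta\sqrt{2|t-t'|}\,\|g\|_{L^2(\T^d_L)}.\label{LZ}
\end{align}
\end{lemma}

\begin{proof}
The lattice measures of Proposition \ref{PROP:known}(ii) satisfy the Gaussian domination bound of \cite{FSS}: for $g$ of mean zero,
\[
\E e^{\jb{g,\phi}}\le\exp\big\{\tfrac\eps2\jb{g,(-\Delta^\delta)^{-1}g}\big\}.
\]
This passes to the limit by Fatou's lemma and gives \eqref{IR}.

For \eqref{LZ}, take $t'=0<t$. Let $B_t=\jb{g,u(t)}$ and $M_t=\sqrt{2\eps}\int_0^t\jb{g,\xi}$. By \eqref{system} and \eqref{Ytime}, the increments of $B-M$ over intervals of length $h\le1$ are $O(h^{3/4})$ in $L^2$. Here the constant may depend on all parameters. Let $h=t/n$ and
\[
D_i^\pm=B_{(i\pm1)h}-\E\big[B_{(i\pm1)h}\,\big|\,u(ih)\big].
\]
By reversibility the two conditional expectations coincide. Hence, as $n\to\infty$,
\[
\sum_{i=1}^{n-1}(D_i^+-D_i^-)=B_t+B_{t-h}-B_h-B_0\longrightarrow2(B_t-B_0)\quad\text{in }L^2 .
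\]
The variables $D_i^+-(M_{(i+1)h}-M_{ih})$ are martingale differences of size $O(h^{3/4})$. So $\sum_iD_i^+\to M_t$ in $L^2$, and $\sum_iD_i^-$ converges as well. By reversibility its limit has the law of $M_t$. Therefore $\|B_t-B_0\|_{L^q}\le\|M_t\|_{L^q}$, which is \eqref{LZ}.
\end{proof}

Let $c_0>0$ be such that a standard Gaussian variable has $L^q$-norm at least $2c_0\sqrt q$ for all $q\ge1$. We fix absolute constants $T_0\ge1$ and $r\in(0,1)$ with
\begin{equation}\label{choice}
\sqrt{2T_0}\,e^{-T_0}+2C_0r\le c_0/4 .
\end{equation}
Define the local average
\[
X=\Pj_r(zZ_1+\psi)=\Pj_r(u+z^3Y),\qquad \ell^2=L^{-d}\sum_{k\in(2\pi/L)\Z^d}\varphi_0(k/r)^2 .
\]
Note that $c\le\ell\le C$ for $L\ge1$. Lemmas \ref{LEM:gauss} and \ref{LEM:trees} give
\begin{align}
\|X(t,x)-X(t',x)\|_{L^q}&\le(\sqrt2\,\ell\theta+C\theta^3)|t-t'|^{1/2},\label{G1}\\
|\Delta X|_q&\le2C_0r\ell\theta+C\theta^3,\qquad|\nabla X|_q\les\theta,\label{G2}\\
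\|\psi-X\|_{-1/2-\kappa,q}&\les\theta .\label{G3}
\end{align}
For \eqref{G3}, write $\psi-X=(1-\Pj_r)(u+z^3Y)-zZ_1$, and note that \eqref{IR} gives $|\pi_j(1-\Pj_r)u|_q\les2^{j(d-2)/2}\theta$. Finally, \eqref{system} implies
\begin{equation}\label{Xeq}
\begin{split}
\partial_tX&=X+\Delta X+\Pj_r(\RR-\psi^3)+\sqrt2\,z\,\Pj_r\xi,\\
\RR&:=-3zZ_1\psi^2+\EE-3z^2\chi\prec Z_2 .
\end{split}
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{LEM:apriori}
For $\theta\le\theta_0$ we have
\[
\VV\psi_{s,q}+\VV{\psi^\sharp}_{2-s,q}\les1,\qquad\|\EE\|_{-s,q}\les\theta^2,\qquad|\psi-X|_q+|X^3-X|_q\les\theta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $q\ge3$ and
\[
D=1+|\psi|_q+\VV{\psi^\sharp}_{2-s,q/3}^{1/3},
\]
which is finite by Proposition \ref{PROP:system}.

\emph{Step 1: the renormalized terms are of lower order.}
We have $\|z^2\chi\prec Z_2\|_{-1-\kappa,20q/21}\les\theta^2D$. Hence $\VV{\psi-\psi^\sharp}_{1-\kappa,20q/21}\les D$ and $|\psi^\sharp|_{20q/21}\les D$. Interpolating with $\VV{\psi^\sharp}_{2-s,q/3}\le D^3$ gives, for $0<\vartheta<1$,
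\[
\VV{\psi^\sharp}_{\vartheta(2-s),\,q/\lambda}\les D^\lambda,\qquad\lambda=\tfrac{21}{20}(1-\vartheta)+3\vartheta .
\]
As $\kappa\le\frac1{200}$, we have $\lambda<\frac74$ when $\vartheta(2-s)=s$, and $\lambda<\frac52$ when $\vartheta(2-s)=1+2\kappa$. Thus
\begin{equation}\label{interp}
\VV\psi_{s,4q/7}\les D^{7/4},\qquad\|\psi^\sharp\|_{1+2\kappa,2q/5}\les D^{5/2}.
\end{equation}
Now use \eqref{Elist} and $\|\psi^2\|_s\les|\psi|\,\|\psi\|_s$. The powers of $D$ stay below $3$, so H\"older's inequality leaves room to place the diagrams in $L^{Kq}$ with a fixed $K$. We obtain
\begin{equation}\label{Ebound}
\|\EE\|_{-s,q/3}\les\theta^2D^{5/2},\qquad\|zZ_1\psi^2\|_{-s,q/3}\les\theta D^{11/4}.
\end{equation}
By \eqref{system} and Lemma \ref{LEM:besov}(iv), it follows that
\begin{equation}\label{sharp}
\VV{\psi^\sharp}_{2-s,q/3}\les1+|\psi|_q^3+\theta D^3 .
\end{equation}

\emph{Step 2: $\psi$ is close to $X$.}
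Clearly $\|X\|_{s,q}\les D$. By \eqref{G3} and \eqref{interp},
\begin{equation}\label{psiX}
|\psi-X|_q\les\|\psi-X\|_{\kappa/2,q}\le\|\psi-X\|_{-1/2-\kappa,4q}^{1/2}\,\|\psi-X\|_{s,4q/7}^{1/2}\les\theta^{1/2}D .
\end{equation}

\emph{Step 3: $X$ nearly solves $X^3=X$.}
For $|t-t'|\le1$, the bounds \eqref{G1}, \eqref{G2}, and \eqref{psiX} give
\[
\|\psi(t',x')-X(t,x)\|_{L^q}\les\theta^{1/2}D\,(1+|x-x'|).
\]
The kernel of $\Pj_r$ is a Schwartz function of integral one. Therefore
\[
\|\Pj_r(\psi^3)(t',x)-X(t,x)^3\|_{L^{q/3}}\les\theta^{1/2}D^3 .
\]
Integrate \eqref{Xeq} over $[t,t+1]$. The increments of $X$, the term $\Delta X$, and the noise are $O(\theta)$ in $L^q$. By Step 1, $|\Pj_r\RR|_{q/3}\les\theta D^3$. Hence
\begin{equation}\label{cubic}
|X^3-X|_{q/3}\les\theta^{1/2}D^3 .
\end{equation}

\emph{Step 4: conclusion.}
From \eqref{cubic} we get $|X|_q^3\le|X|_q+C\theta^{1/2}D^3$, and so $|X|_q\les1+\theta^{1/6}D$. With \eqref{psiX} and \eqref{sharp}, this gives $D\le C+C\theta^{1/6}D$. Thus $D\les1$ if $\theta_0$ is small. The lemma follows from \eqref{interp}--\eqref{cubic}, applied with $3q$ in place of $q$.
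\end{proof}

\subsection{Exclusion of the unstable critical point}

\begin{lemma}\label{LEM:zero}
There are $c,\eps_0>0$ such that $\PP(|X(t,x)|\le\frac12)\le e^{-c/\eps}$ for all $t,x$ and $\eps\le\eps_0$.
\end{lemma}

\begin{proof}
By stationarity, it suffices to consider $A=\{|X(0,0)|\le\frac12\}\in\mathcal F_0$. Write $X_t=X(t,0)$. On $A$ we have $|X_0|\le\frac43|X_0^3-X_0|$. So Lemma \ref{LEM:apriori}, \eqref{G1}, and \eqref{G2} give
\[
|\ind_A\psi|_{3q,1}\les\theta^{1/2}.
\]
It follows that $|\ind_A\psi^3|_{q,3}\les\theta^{3/2}$ and
\[
\|\ind_AzZ_1\psi^2\|_{-s,q,1}\les\|zZ_1\|_{3q}\,|\ind_A\psi|_{3q,1}\,\|\psi\|_{s,3q}\les\theta^{3/2}.
\]
The other two terms of $\RR$ are $O(\theta^2)$. Hence
\begin{equation}\label{small}
\|\ind_A\Pj_r(\RR-\psi^3)(t,0)\|_{L^q}\les\theta^{3/2}\qquad\text{for }0\le t\le T_0 .
\end{equation}

Let $G=\sqrt2\int_0^{T_0}e^{-t}\,\Pj_r\xi(t,0)\,dt$. This is a centered Gaussian variable, independent of $\mathcal F_0$, with variance $(1-e^{-2T_0})\ell^2\ge\ell^2/4$. Multiplying \eqref{Xeq} by $e^{-t}$ and integrating, we find
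\begin{equation}\label{unstable}
zG+(1-e^{-T_0})X_0=e^{-T_0}(X_{T_0}-X_0)-\int_0^{T_0}e^{-t}\big[\Delta X+\Pj_r(\RR-\psi^3)\big](t,0)\,dt .
\end{equation}
By symmetry and convexity, $\E|G+y|^q\ge\E|G|^q$ for every $y\in\R$. Conditioning on $\mathcal F_0$, we see that $\ind_A$ times the left side of \eqref{unstable} has $L^q$-norm at least $c_0\ell\theta\,\PP(A)^{1/q}$. We bound the right side by \eqref{G1}, \eqref{G2}, and \eqref{small}, and obtain
\[
c_0\ell\theta\,\PP(A)^{1/q}\le\big(\sqrt{2T_0}\,e^{-T_0}+2C_0r\big)\ell\theta+C\theta^{3/2}.
\]
By \eqref{choice} and $\ell\ge c$, the right side is at most $c_0\ell\theta/2$ for a small fixed $\theta$. Thus $\PP(A)\le2^{-q}$ with $q=\theta^2/\eps$.
\end{proof}

Let $S(t,x)$ be the sign of $X(t,x)$. Where $X$ vanishes, let $S$ be given by one independent fair coin, which we add to every $\mathcal F_t$.

\begin{proposition}\label{PROP:conc}
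There is $c_1>0$ such that the following holds for $\eps\le\eps_0$. Let $T=e^{c_1/\eps}$ and $\sigma=S(-T,0)$. Then $\sigma$ is a uniform, $\mathcal F_{-T}$-measurable sign, and
\begin{equation}\label{sign}
\PP\big(S(t,x)\ne\sigma\big)\les\omega(t,x)\,e^{-c_1/\eps},\qquad|\psi-\sigma|_q^*\les\theta^{1/2}\quad\text{for }\theta\le\theta_0 .
\end{equation}
\end{proposition}

\begin{proof}
Uniformity follows from the symmetry of the law of $(u,\xi)$. Suppose that $S$ differs at two points at distance at most $1$. Then either $|X|\le\frac12$ at the first point, or the two values of $X$ differ by at least $\frac12$. Apply Lemma \ref{LEM:zero} to the first event. To the second, apply \eqref{G1}, \eqref{G2}, and Markov's inequality with $q=c/\eps$. Both have probability at most $e^{-2c_1/\eps}$ for a suitable $c_1>0$. A union bound along a chain of $O(T+\omega(t,x))$ points proves the first estimate.

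Consequently $|S-\sigma|_q^*\les e^{-c_1/(q\eps)}=e^{-c_1/\theta^2}\les\theta$. Moreover,
\[
|X-S|\le\tfrac43|X^3-X|+\ind_{\{|X|\le1/2\}}.
\]
The second estimate now follows from Lemmas \ref{LEM:apriori} and \ref{LEM:zero}.
\end{proof}

\section{Asymptotic expansion of the $\Phi^4_d$-measure}\label{SEC:ASYM}\label{SEC:4}

\subsection{Expansion around a minimizer}

Let $L<\infty$, and let $\sigma$ be as in Proposition \ref{PROP:conc}. Set
\[
V=(y,y^\sharp)=(\sigma\psi-1,\ \sigma\psi^\sharp-1),\qquad\|V\|_p^*=\VV y^*_{s,p}+\VV{y^\sharp}^*_{2-s,p}.
\]
Let $\Xi$ be the collection of the rescaled diagrams $(\sigma z)^{n_\tau}\tau$ and of the constants $\fa z^2$ and $\fb z^4$. Since $\I2=1$, the system \eqref{system} becomes
\begin{equation}\label{Vsys}
y^\sharp=\I\big(-3y^2-y^3-3\sigma zZ_1(2y+y^2)+\sigma\EE\big),\qquad y=y^\sharp-3z^2\,\I(\sigma\chi\prec Z_2),
\end{equation}
where $\sigma\chi=1+y-\sigma z^3Y$. Substituting the first equation into the second, we obtain an identity
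\begin{equation}\label{fixed}
V=\Phi(\Xi,V).
\end{equation}
Here $\Phi$ does not depend on $z$ or $\sigma$. It is a finite sum of $i$-linear maps $M$, $1\le i\le K$, each of whose arguments is $V$ or a component of $\Xi$. \emph{When $i=1$, the argument is a component of $\Xi$.} By Lemma \ref{LEM:besov},
\begin{equation}\label{holder}
\|M(f^1,\dots,f^i)\|^*_p\le C_M\prod_{l=1}^i\|f^l\|^*_{p_l}\qquad\text{whenever }\frac1p=\sum_l\frac1{p_l}\le1 .
\end{equation}
The starred norms are consistent with this bound because their weight exponents $1/p_l$ add up to $1/p$.

By \eqref{sign}, $|y^2|_q^*+|y^3|_q^*\les\theta$. By Lemma \ref{LEM:apriori}, the other terms in \eqref{Vsys} are also $O(\theta)$. Hence
\begin{equation}\label{first}
\|V\|_q^*\les\theta\qquad\text{for }\theta\le\theta_0 .
\end{equation}

We now define the coefficients, for any $L\in[1,\infty]$. Take $\sigma=1$ in $\Xi$ and regard $z$ as a formal variable. As $\Phi$ has no term linear in $V$ alone, \eqref{fixed} has a unique formal solution $\sum_{j\ge1}z^jV_j$. Each $V_j=(y_j,y_j^\sharp)$ is a finite sum of multilinear expressions in the diagrams. Put
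\begin{equation}\label{uj}
u_j=y_j+\ind_{\{j=1\}}Z_1-\ind_{\{j=3\}}Y,\qquad v_j=u_j(0).
\end{equation}

\begin{lemma}\label{LEM:coef}
The fields \eqref{rec} satisfy $u_{j,N}(0)\to v_j$ in every $L^p(\Omega;\B)$. Replacing $\xi$ by $-\xi$ multiplies $v_j$ by $(-1)^j$. The noises for different $L$ can be coupled so that $v_j$ converges in every $L^p(\Omega;\B)$, as $L\to\infty$, to its version for $L=\infty$.
\end{lemma}

\begin{proof}
For finite $N$, \eqref{system} is a rewriting of \eqref{SQE}. So \eqref{uj}, built from the $\tau_N$, solves \eqref{rec}. Convergence follows from \eqref{tree}, \eqref{holder}, and Lemma \ref{LEM:embed}. The parity is clear from \eqref{rec}.

Let the noise on $\T^d_L$ be the periodization of the restriction to $[-\frac L2,\frac L2)^d$ of one white noise on $\R\times\R^d$. For fixed $N$, the field $Z_{1,N}$ then converges in $L^p(\Omega)$, boundedly, uniformly in $t$ and locally uniformly in $x$. The constants $c_N,c_N'$ converge as Riemann sums. Hence each $\tau_N$ converges in $\|\cdot\|_p^*$. Since \eqref{tree} is uniform in $L$, so does each $\tau$. We conclude again by \eqref{holder} and Lemma \ref{LEM:embed}.
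\end{proof}

\subsection{Decoupling the sign from the noise}

Let $\xi'$ agree with $\xi$ for $t>-T$ and be an independent white noise for $t\le-T$. Then $\xi'$ is independent of $\sigma$. Let $\tau'$ denote its diagrams.

\begin{lemma}\label{LEM:memory}
For every diagram $\tau$ and every $p\ge1$, we have $\|\tau-\tau'\|_p^*\les p^{n_\tau/2}\,T^{-\gamma/p}$.
\end{lemma}

\begin{proof}
Take $N=T$. By \eqref{tree}, replacing $\tau,\tau'$ by $\tau_N,\tau_N'$ costs $Cp^{n_\tau/2}T^{-\gamma}$. For $t\le-T/2$, the weight is at most $2T^{-1/p}$, and \eqref{tree} suffices.

For $t>-T$, the difference $Z_{1,N}-Z_{1,N}'$ solves $\LL f=0$. So its moments of any fixed order are $\les Ne^{-(t+T)_+}$ for all $t$. The field $\tau_N$ has frequencies $O(N)$. It is built from $Z_{1,N}$ by $N^{O(1)}$ terms, each involving boundedly many products, projections, and applications of $\I$, with constants of size $N^{O(1)}$. The operator $\I$ preserves the bound $e^{-(t+T)_+}$. Hence, for $t\ge-T/2$, the differences $\tau_N-\tau_N'$ and $\partial_t(Y_N-Y_N')$ are $\les N^Ce^{-T/2}$ in $L^2(\Omega)$. This region therefore contributes $\les T^{-1}$ to the norm for $p=2$. Hypercontractivity gives the general case.
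\end{proof}

The noise $\bar\xi=\sigma\xi'$ is white and independent of $\sigma$, and its diagrams are $\bar\tau=\sigma^{n_\tau}\tau'$. \emph{From now on, $V_j$, $u_j$, and $v_j$ are built from $\bar\xi$.}

\subsection{Estimate of the remainders}

Fix $q\ge1$. Suppose that a random element $f$ comes with a sequence of coefficients $(f_j)_{j\ge1}$. For $1\le n\le q$, define
\[
f_{\ge n}=f-\sum_{j=1}^{n-1}z^jf_j,\qquad[f]_n=\max\big(\|z^nf_n\|^*_{q/n},\ \|f_{\ge n}\|^*_{q/n}\big).
\]
A multilinear expression in such elements is given the coefficients of the formal product.

\begin{lemma}\label{LEM:product}
Let $M$ be $i$-linear and satisfy \eqref{holder}. For $i\le n\le q$,
\[
[M(f^1,\dots,f^i)]_n\le C_M\sum_{\substack{n_1+\dots+n_i=n\\ n_l\ge1}}\ \prod_{l=1}^i[f^l]_{n_l}.
\]
For $n<i$, the left side is at most $C_M\prod_l\|f^l\|^*_{iq}$.
\end{lemma}

\begin{proof}
The bound for the $n$-th coefficient is \eqref{holder} with $p_l=q/n_l$. For the remainder, let $g=f^2\otimes\dots\otimes f^i$, whose coefficients vanish below order $i-1$. Then
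\[
(f^1\otimes g)_{\ge n}=\sum_{j=1}^{n-i}z^jf^1_j\otimes g_{\ge n-j}+f^1_{\ge n-i+1}\otimes g_{\ge i-1}.
\]
By induction on $i$, the remainder is a sum with one term for each composition $(n_1,\dots,n_i)$ of $n$. In that term, the $l$-th argument is either $z^{n_l}f^l_{n_l}$ or $f^l_{\ge n_l}$. We apply \eqref{holder} again. If $n<i$, the coefficient vanishes and the remainder is $M(f^1,\dots,f^i)$ itself.
\end{proof}

We give $V$ the coefficients $V_j$. We give the component $(\sigma z)^{n_\tau}\tau$ of $\Xi$ the single nonzero coefficient $\bar\tau$, at order $n_\tau$. The constants $\fa z^2$ and $\fb z^4$ are their own expansions.

\begin{proposition}\label{PROP:rem}
Let $\theta\le\theta_0$ and $1\le n\le q$. Then $[f]_n\le(C\theta)^n$ for $f=V$ and for every component $f$ of $\Xi$.
\end{proposition}

\begin{proof}
For the two constants this is clear, since $z\le\theta$. Let $f=(\sigma z)^{n_\tau}\tau$. For $n\le n_\tau$, \eqref{tree} gives $[f]_n\les\theta^{n_\tau}\le\theta^n$. For $n>n_\tau$, Lemma \ref{LEM:memory} gives
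\[
[f]_n=z^{n_\tau}\|\tau-\tau'\|^*_{q/n}\les T^{-\gamma n/q}=\big(e^{-c_1\gamma/\theta^2}\big)^n\le(C\theta)^n .
\]
Now put $x_n=\theta^{-n}\big([V]_n+\sum_{f\in\Xi}[f]_n\big)$, and apply Lemma \ref{LEM:product} to \eqref{fixed}. The linear terms involve only $\Xi$. By \eqref{first}, the terms with $i>n$ contribute $O(\theta^i)=O(\theta^n)$. Hence
\[
x_n\le C^n+C\sum_{i=2}^K\ \sum_{n_1+\dots+n_i=n}x_{n_1}\cdots x_{n_i},
\]
and only indices $n_l<n$ occur on the right. By the implicit function theorem, the equation
\[
x(\lambda)=\frac{C\lambda}{1-C\lambda}+C\sum_{i=2}^Kx(\lambda)^i,\qquad x(0)=0,
\]
has a solution analytic near $\lambda=0$. By induction, its Taylor coefficients dominate the $x_n$. They grow at most geometrically, and they do not depend on $q$, $\eps$, or $L$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}

Let $L<\infty$ and $\phi=u(0)$. We have $\sigma u-1=y+\sigma zZ_1-\sigma z^3Y$, whose coefficients are the $u_j$ of \eqref{uj}. Let $p\ge p_0$ and $np\eps\le\theta_0^2$. Proposition \ref{PROP:rem} with $q=np$, together with Lemma \ref{LEM:embed}, gives \eqref{strong} and
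\[
\|\eps^{n/2}v_n\|_{L^p(\Omega;\B)}\le(Cnp\eps)^{n/2}.
\]
The law of $v_n$ does not depend on $\eps$. Taking $\eps$ small therefore proves the bound on $v_n$ for all $n$ and all $p\ge p_0$.

Next let $p\eps\le\theta_0^2<np\eps$. By the case $n=1$ and the triangle inequality, the left side of \eqref{strong} is at most $\sum_{j=1}^n(Cnp\eps)^{j/2}$. We may assume $C\theta_0^2\ge4$, and then this sum is at most $2(Cnp\eps)^{n/2}$. Exponents $p<p_0$ are covered by monotonicity, after enlarging $C$ and decreasing $\eps_0$.

Applying \eqref{strong} with $n=1$ and $\eta/2$ in place of $\eta$ gives tightness of $(\rho_{\eps,L})_{L\ge1}$ in $\B$, by compact embedding. Suppose that $\rho_{\eps,L}\to\rho_{\eps,\infty}$ along a sequence $L\to\infty$. Pass to a subsequence along which $(\phi,\sigma,(v_j)_j)$ converges in law. Lemma \ref{LEM:coef} identifies the law of the limiting $(v_j)_j$. Independence is preserved, and the estimates persist by Fatou's lemma. \qed

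\subsection{Proof of Theorem \ref{THM:1}}\label{SUB:pf1}

Let $U=\sigma\phi-1$ and $F_\pm=F(\pm(1+\cdot))$. We use Lemma \ref{LEM:product} with the norms of $L^p(\Omega;\B)$ in place of the starred ones, and with $q=2n$. Assume first that $2n\eps\le c$. Theorem \ref{THM:2} then gives $[U]_j\le(Cn\eps)^{j/2}$ for $j\le n$. By Taylor's formula,
\[
\bigg|F(\phi)-\sum_{i<n}\frac1{i!}D^iF_\sigma(0)(U,\dots,U)\bigg|\le\|F\|_{n,m}\,\|U\|_\B^n\,(2+\|U\|_\B)^m .
\]
By the Cauchy--Schwarz inequality, the expectation of the right side is at most $\|F\|_{n,m}(Cn\eps)^{n/2}$. For $1\le i<n$, Lemma \ref{LEM:product} bounds the order-$n$ remainder of the $i$-th Taylor term in $L^1$ by
\[
2^m\|F\|_{n,m}\binom{n-1}{i-1}(Cn\eps)^{n/2}.
\]
Summing over $i$, we obtain
\begin{equation}\label{Fexp}
\E\bigg|F(\phi)-\sum_{j<n}z^jQ_j^\sigma\bigg|\le\|F\|_{n,m}(Cn\eps)^{n/2},
\end{equation}
where $Q_0^\pm=F(\pm1)$ and
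\[
Q_j^\pm=\sum_{i=1}^j\frac1{i!}\sum_{j_1+\dots+j_i=j}D^iF_\pm(0)(v_{j_1},\dots,v_{j_i}).
\]
H\"older's inequality and the bound on the $v_j$ give $\E|Q_j^\pm|\le\|F\|_{j,m}(Cj)^{j/2}$ for $j\ge1$. Also $\E|F(\phi)|\les\|F\|_{0,m}$. So when $2n\eps>c$, \eqref{Fexp} follows from the triangle inequality, as in the previous proof.

By Lemma \ref{LEM:coef}, $\E Q_j^\pm=0$ for odd $j$. By \eqref{aj}, $\E Q_{2j}^\pm=a_j^\pm$. Since $\sigma$ is uniform and independent of the $v_j$, \eqref{Fexp} implies \eqref{main}.

It remains to prove optimality. Fix $L$ and $g\in C_c^\infty(\R^d)$ with $\int g=1$. For even $n$, let
\[
F_n(\phi)=\sin^n(\pi\jb{g,\phi}).
\]
Cauchy's estimates give $\|F_n\|_{n,0}\le C^n$. As $F_n$ vanishes to order $n$ at $\pm1$, we have $a_j=0$ for $j<n/2$. By \eqref{main} at order $n+1$,
\[
\lim_{\eps\to0}\eps^{-n/2}\int F_n\,d\rho_{\eps,L}=a_{n/2}=\pi^n\,\E\jb{g,v_1}^n\ge(cn)^{n/2},
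\]
with $c=c(g,L)>0$. This proves the last assertion of the theorem. \qed

The same example yields divergence. Consider observables $G(\jb{g,\phi})$, where $G$ is real on $\R$ and bounded and holomorphic on $\{|\mathrm{Im}\,\zeta|<1\}$. On this Banach space the functional $a_j$ has norm at least $(cj)^j$. By the uniform boundedness principle, some $G$ satisfies $\limsup_j|a_j|^{1/j}/j>0$.

\subsection{Symmetry-broken phases and the partition function}

\begin{proof}[Proof of Theorem \ref{THM:3}]
Let $L<\infty$ and $\bar\phi=L^{-3}\int_{\T^3_L}\phi$. In three dimensions,
\[
L^{-3}\sum_{k\in(2\pi/L)\Z^3\setminus\{0\}}\varphi_0(k/r)^2|k|^{-2}\les1 .
\]
So \eqref{IR} gives $\|X(0,0)-\bar\phi\|_{L^q}\les\theta$. Combining Markov's inequality with Lemma \ref{LEM:zero} and \eqref{sign}, we get $\PP(\sigma\bar\phi\le0)\les e^{-c/\eps}$. The Cauchy--Schwarz inequality then yields
\[
\bigg|\int F\,d\rho^\pm_{\eps,L}-\E\big[F(\phi)\,\big|\,\sigma=\pm1\big]\bigg|\les\|F\|_{0,m}\,e^{-c/(2\eps)}.
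\]
Moreover, $e^{-c/(2\eps)}\le(Cn\eps)^{n/2}$ for all $n\ge1$. Conditioning \eqref{Fexp} on $\sigma$ proves the claim for $L<\infty$.

The measures $\rho^\pm_{\eps,L}$ are bounded by a constant times $\rho_{\eps,L}$. Hence they are tight, and $F$ is uniformly integrable. The coefficients converge by Lemma \ref{LEM:coef}, which gives the case $L=\infty$. For the magnetization, take $F(\phi)=\jb{g,\phi}$ with $\int g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:4}]
Nelson's exponential integrability bounds \cite{Simon} allow us to differentiate \eqref{Zeps} in $\eps$. By translation invariance,
\begin{equation}\label{dlogZ}
L^{-2}\,\partial_\eps\log\ZZ_{\eps,L}=\frac1{4\eps^2}\,\E\big[1-\pi_0(:\!u^4\!:)(0,0)\big].
\end{equation}
Here the Wick power refers to the covariance $\eps(1-\Delta)^{-1}$. Its Wick constant exceeds $\eps c_N$ by $\fa\eps/3$ in the limit $N\to\infty$. Therefore, with $Z_0=1$,
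\[
:\!u^4\!:\;=\mathcal H_4-2\fa z^2\mathcal H_2+\tfrac13\fa^2z^4,\qquad\mathcal H_k=\sum_{i=0}^k\binom ki(\sigma z)^iZ_i\,(\sigma\chi)^{k-i}.
\]
Thus $:\!u^4\!:-1$ is a finite sum of multilinear expressions in $\Xi$ and $V$, and these satisfy \eqref{holder} with values in regularity $-\kappa$. Apply Lemma \ref{LEM:product} and Proposition \ref{PROP:rem} at order $2n+2$, with $q=2n+2$. Odd orders have mean zero, and we obtain
\[
\bigg|\E\big[1-\pi_0(:\!u^4\!:)(0,0)\big]-\sum_{j=1}^ne_j\eps^j\bigg|\le(Cn\eps)^{n+1},\qquad|e_j|\le(Cj)^j .
\]
As before, the triangle inequality covers the range where $n\eps$ is not small.

The coefficient of $z^2$ in $:\!u^4\!:$ is $4u_2+6\bar Z_2-2\fa$. It has mean zero because $\E u_2=\fa/2$. So $e_1=0$, and the right side of \eqref{dlogZ} is bounded as $\eps\to0$. Hence $\log\ZZ_{\eps,L}$ has a finite limit. Integrating \eqref{dlogZ} from $0$ to $\eps$ proves the theorem with $f_j=e_{j+1}/(4j)$.
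\end{proof}

\end{document}
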